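# Mixing of the biased exclusion process from a sum over corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin and Peres found the order of the mixing time of the exclusion process on a segment with a bias that depends on the length of the segment. We give a short, self-contained proof of their theorem, including pre-cutoff, uniformly over all biases $0\le\beta\le1$. All the upper and lower bounds come from one local computation on a signed sum over the corners of the height function. The proof does not use reversibility or a formula for the stationary law.

## 1. Introduction

Place $k$ particles on distinct sites of $\{1,\dots,n\}$, where $1\le k\le n/2$. Let $\beta\in[0,1]$, $p=(1+\beta)/2$ and $q=(1-\beta)/2$. At each step, choose one of the $n-1$ edges uniformly. If it carries exactly one particle, put that particle at the right end with probability $p$ and at the left end with probability $q$.

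Write $P$ for the transition matrix and $\nu$ for the stationary law, and set
$$d(t)=\max_h\|P^t(h,\cdot)-\nu\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)<\varepsilon\},\qquad t_{\rm mix}=t_{\rm mix}(1/4).$$
Put $m=\max(\beta,1/n)$, $L=\max(\log n,n\beta)$ and
$$T=\frac{nL}{m^2}=\begin{cases}n^3\log n,& n\beta\le1,\\ n\log n/\beta^2,&1\le n\beta\le\log n,\\ n^2/\beta,& n\beta>\log n.\end{cases}$$
The main theorem of Levin and Peres [9, Theorem 1] states that $t_{\rm mix}\asymp T$ when $k/n\to\rho\le1/2$. We prove it in the following form.

**Theorem.** There is an absolute constant $n_0$ such that the following hold for all $n\ge n_0$, $1\le k\le n/2$ and $\beta\in[0,1]$.

**(a)** If $t\ge25T$, then $d(t)\le1/n$.

**(b)** If $n\beta\le\log n$, $k\ge n^c$ with $c>0$, and $t\le cT/28$, then $d(t)\ge1-60(\log n)^2/\sqrt k$.

**(c)** If $n\beta>\log n$ and $t\le T/28$, then $d(t)\ge\max(1/3,\,1-160/k)$.

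If $k/n\to\rho\in(0,1/2]$, take $c=1/2$. Then for each $\varepsilon\in(0,1)$ and all large $n$,
$$T/56\le t_{\rm mix}(\varepsilon)\le26\,T\qquad\text{for every }\beta\in[0,1].$$
This gives all three regimes of the Levin–Peres theorem. It also gives pre-cutoff, since the constants do not depend on $\varepsilon$.

For $\rho=0$ their statement needs some assumption on $k$, because a single unbiased particle mixes in order $n^3$ steps. Our theorem gives $t_{\rm mix}\asymp T$ whenever $k\ge n^c$ for a fixed $c>0$, and in the third regime for every $k\ge1$.

### Previous results and proofs

For $\beta=0$, Wilson [11] found the order $n^3\log n$ and Lacoin [8] proved cutoff. For fixed $\beta>0$, Benjamini, Berger, Hoffman and Mossel [1] found the order $n^2$. Greenberg, Pascoe and Randall [4] simplified their proof, and Labbé and Lacoin [6] proved cutoff. Labbé and Lacoin [7] later proved cutoff for vanishing bias when $k\to\infty$ and $n\beta/\log k$ tends to $0$ or $\infty$. These cutoff results are sharper than ours where they apply, and their proofs are much longer.

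The proof in [9] consists of four separate arguments.

1. A coupling of labelled particles gives the upper bound for $n\beta\le1$.
2. Path coupling with an exponential metric gives the other upper bounds.
3. Wilson's method gives the lower bound for $n\beta\le\log n$. The eigenfunction is built from a discrete Hopf–Cole identity, a summation by parts and a centring term. Its maximum is a trigonometric–geometric sum, which must then be estimated.
4. For $n\beta>\log n$, the leftmost particle is compared with a random walk, and its equilibrium position is estimated from the formula for $\nu$.

Labbé and Lacoin [6, §§3.3–3.4] found the same eigenfunction independently and combined it with the monotone coupling. Their bound can replace arguments 1 and 2 when $\beta$ is bounded away from $1$. That bound, together with arguments 3 and 4, is the simplest earlier proof I know.

### What is new

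The contribution is the proof, which rests on two observations.

First, the eigenfunction equals a weighted count of the peaks of the height function minus the same count of its valleys. In this form it is already centred, and its maximum is a single term. The eigenvalue equation follows from the effect of one flip. This removes both the construction and the estimation in argument 3. I have not found this form in earlier work on the problem.

Second, the same computation works when the exponent $\theta$ in the weights is a free parameter. Taking $\theta=\beta$ gives every upper bound at once, including $\beta=0$ and $\beta\to1$. Taking $\theta=0$ gives the lower bound $n^2/\beta$ from the same inequality that gives the other lower bounds. This removes argument 4.

Several ingredients are borrowed. The sine weight, its use with the monotone coupling, and the second-moment argument are Wilson's [11]. Exponential weights go back to [3, 4], and checking contraction on single moves to [2]. Wilson's argument has been used with approximate eigenfunctions before, for example in [10]. Describing a lattice path by its interlacing maxima and minima is familiar from Kerov [5]. No result from these papers is assumed below.

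## 2. The corner sum

Throughout, $n\ge3$. We use the elementary bounds
$$\frac2{n^2}\le1-\cos\frac\pi n\le\frac5{n^2},\qquad \sin\frac{\pi x}n\ge\frac{2x}n\quad(0\le x\le n/2).$$

Encode a configuration by the path $h:\{0,\dots,n\}\to\mathbb Z$ with $h(0)=0$ that steps up by $1$ at each particle and down by $1$ at each empty site. All heights lie in $[k-n,k]$. A point $x\in\{1,\dots,n-1\}$ is a *peak* if it is a local maximum of $h$, and a *valley* if it is a local minimum. Peaks and valleys are called *corners*. Each peak follows an up-step and each valley precedes one, so there are at most $k$ of each.

A step of the chain chooses $x\in\{1,\dots,n-1\}$ uniformly and replaces $h(x)$ by
$$\begin{cases}\max\{h(x-1),h(x+1)\}-1&\text{with probability }p,\\ \min\{h(x-1),h(x+1)\}+1&\text{with probability }q.\end{cases}\tag{1}$$
Thus a chosen peak is lowered by $2$ with probability $p$, a chosen valley is raised by $2$ with probability $q$, and nothing else moves.

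Order the paths pointwise. The highest path $\wedge$ has just one corner, a peak at $(k,k)$. The lowest path $\vee$ has just one corner, a valley at $(n-k,k-n)$. We need one standard fact:

> $(*)$ If $g\le h$, then $h$ can be reached from $g$ by raising valleys one at a time.

Indeed, among the points with $g(x)<h(x)$, choose one that minimises $g(x)$. By parity, $h(x)\ge g(x)+2$. A neighbour $z$ with $g(z)<g(x)$ would also satisfy $g(z)<h(z)$, contrary to the choice of $x$. So $x$ is a valley of $g$. Raise it and repeat.

Now fix $\theta\ge0$ and define
$$w(x,y)=e^{\theta(y-k)}\sin\frac{\pi x}n,$$
$$A(h)=\sum_{x\text{ peak}}w(x,h(x)),\qquad B(h)=\sum_{x\text{ valley}}w(x,h(x)),\qquad \Phi=A-B.$$
The weights lie in $[0,1]$ at heights $y\le k$, so $0\le B\le k$. With $s=\sin(\pi k/n)\ge 2k/n$, we have
$$\Phi(\wedge)=s,\qquad\Phi(\vee)=-e^{-\theta n}s.\tag{2}$$

**Lemma 1.** Let $u\ge v$ be real numbers. Raising a valley at $x$ from height $y-1$ to height $y+1$ changes $uA-vB$ by at least
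$$\Big(ue^{\theta}+ve^{-\theta}-2u\cos\frac\pi n\Big)\,w(x,y),$$
with equality if $u=v$.

*Proof.* The term at $x$ changes from $-ve^{-\theta}w(x,y)$ to $ue^{\theta}w(x,y)$. Each neighbour $z=x\pm1$ stays at height $y$. If $z\in\{0,n\}$, then $w(z,y)=0$. Otherwise $z$ changes either from a peak to a non-corner or from a non-corner to a valley, so its term drops by $u\,w(z,y)$ or by $v\,w(z,y)$. No other term changes. Finally, $w(x-1,y)+w(x+1,y)=2\cos(\pi/n)\,w(x,y)$. ∎

Taking $u=v=1$, we find that if $h'$ is obtained from $h$ by this move, then
$$\Phi(h')-\Phi(h)=\delta\,w(x,y),\qquad\text{where }\ \delta=2\cosh\theta-2\cos\frac\pi n\ge\frac4{n^2}.\tag{3}$$
By $(*)$, $\Phi$ is therefore increasing.

By (3), lowering a peak at $x$ subtracts $\delta e^{-\theta}w(x,h(x))$ from $\Phi$, and raising a valley at $x$ adds $\delta e^{\theta}w(x,h(x))$. Summing over the possible moves gives
$$\Phi-P\Phi=\frac{\delta}{n-1}\,(aA-bB),\qquad\text{where }\ a=pe^{-\theta},\quad b=qe^{\theta}.\tag{4}$$
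Note that $ae^\theta+be^{-\theta}=1$, and that $a\ge b$ exactly when $\tanh\theta\le\beta$.

## 3. The upper bound

*Proof of (a).* Take $\theta=\beta$, so that $a\ge b$, and put
$$\kappa=\frac{1-2a\cos(\pi/n)}{n-1}.$$
Since $e^\beta\ge1+\beta+\beta^2/2$, we have $2a=(1+\beta)e^{-\beta}\le1-\beta^2/5$. Also $0\le\cos(\pi/n)\le1-2/n^2$. Hence $m^2/(5n)\le\kappa\le1$.

Apply Lemma 1 with $(u,v)=(a,b)$ to the right side of (4). It shows that raising a valley increases $\Phi-P\Phi$ by at least $\kappa\delta\,w(x,y)$, which is $\kappa$ times the increase of $\Phi$. By $(*)$,
$$P\Phi(h)-P\Phi(g)\le(1-\kappa)\big(\Phi(h)-\Phi(g)\big)\qquad\text{whenever }g\le h.\tag{5}$$

Run the chain from all initial states, using the same random choices in (1). Both maps in (1) preserve the order. So every copy, including a stationary one, stays between the copies $h_t^\vee$ and $h_t^\wedge$ started from $\vee$ and $\wedge$. Hence $d(t)\le\mathbb P(h_t^\wedge\ne h_t^\vee)$.

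Let $D_t=\Phi(h_t^\wedge)-\Phi(h_t^\vee)\ge0$. By (2) and (5), $\mathbb ED_t\le2e^{-\kappa t}$. If $h_t^\wedge\ne h_t^\vee$, then $(*)$ and (3) give
$$D_t\ge\delta e^{-n\beta}\sin(\pi/n)\ge8n^{-3}e^{-n\beta}.$$
Markov's inequality now yields
$$d(t)\le n^3e^{n\beta-\kappa t}\le e^{4L-\kappa t}.$$
For $t\ge25T$ we have $\kappa t\ge5L$, so $d(t)\le e^{-L}\le1/n$. ∎

## 4. The lower bound

**Lemma 2.** Let $\theta\ge0$ satisfy $a\ge b$. For an integer $t\ge0$, put
$$\gamma=\frac{a\delta}{n-1},\qquad\eta=\frac{(a-b)\delta k}{n-1},\qquad\mu=(1-\gamma)^t s-\eta t.$$
If $\mu>0$, then
$$d(t)\ge1-\frac{8\delta k}{a\mu^2}.$$

*Proof.* We have $0<\gamma\le1$, because $a\delta\le2a\cosh\theta\le2$. Since $aA-bB=a\Phi+(a-b)B$ and $0\le B\le k$, equation (4) gives
$$(1-\gamma)\Phi-\eta\le P\Phi\le(1-\gamma)\Phi.\tag{6}$$
For the chain $(h_j)$ with any initial law, set
$$\xi_j=\Phi(h_j)-P\Phi(h_{j-1}),\qquad N_r=\sum_{j=1}^r(1-\gamma)^{r-j}\xi_j.$$
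Iterating (6) gives, for every $r\ge0$,
$$(1-\gamma)^r\Phi(h_0)-\eta r\ \le\ \Phi(h_r)-N_r\ \le\ (1-\gamma)^r\Phi(h_0).\tag{7}$$

A step changes the path with probability at most $(pk+qk)/(n-1)=k/(n-1)$, and by (3) it changes $\Phi$ by at most $\delta$. So the martingale differences $\xi_j$ have variance at most $\delta^2k/(n-1)$. They are orthogonal, and therefore
$$\mathbb EN_r^2\le\frac{\delta^2k}{(n-1)\gamma}=\frac{\delta k}a=:V.$$

Start from $\wedge$ and take $r=t$. The left inequality in (7) and Chebyshev's inequality give
$$\mathbb P_\wedge\big(\Phi(h_t)\le\mu/2\big)\le4V/\mu^2.$$
Start instead from $\nu$, and recall that $\Phi\le s\le1$. The right inequality in (7) gives $\nu(\Phi>\mu/2)\le\mathbb P_\nu\big(N_r>\mu/2-(1-\gamma)^r\big)$. Applying Chebyshev's inequality and letting $r\to\infty$, we get
$$\nu(\Phi>\mu/2)\le4V/\mu^2.$$
The event $\{\Phi>\mu/2\}$ thus shows that $d(t)\ge1-8V/\mu^2$. ∎

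It remains to choose $\theta$. Below, "large $n$" means larger than an absolute constant.

*Proof of (b).* Here $m\le(\log n)/n$ and $T=n\log n/m^2$. Take $\theta=\frac12\log(p/q)$. Then $a=b=\frac12\sqrt{1-\beta^2}$, so $\eta=0$, and
$$a\delta=1-\sqrt{1-\beta^2}\,\cos\frac\pi n\le\beta^2+\frac5{n^2}\le6m^2.$$
For large $n$ it follows that $a^2\ge1/5$ and $1-\gamma\ge e^{-7m^2/n}$. If $t\le cT/28$, then $(1-\gamma)^t\ge n^{-c/4}\ge k^{-1/4}$, so $\mu\ge2k^{3/4}/n$. Lemma 2 gives
$$1-d(t)\le\frac{2n^2\,a\delta}{a^2\sqrt k}\le\frac{60(\log n)^2}{\sqrt k}.\qquad∎$$

*Proof of (c).* Here $T=n^2/\beta$. Take $\theta=0$. Then $a=p\in[\frac12,1]$, $a-b=\beta$ and $\delta\le10/n^2$. Since $n\beta>\log n$, for $t\le T/28$ and large $n$ we have
$$\gamma t\le\frac{10}{28(n-1)\beta}\le\frac1{12},\qquad\eta t\le\frac{10k}{28(n-1)}\le\frac k{2n}\le\frac s4.$$
Hence $\mu\ge(1-\gamma t)s-\eta t\ge2s/3\ge k/n$, and Lemma 2 gives $d(t)\ge1-160/k$.

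The bound $d(t)\ge1/3$ matters only for bounded $k$, and it follows from the means. By (6), $\mathbb E_\wedge\Phi(h_t)\ge\mu$ and $\mathbb E_\nu\Phi\le0$. By (2), the increasing function $\Phi$ takes values in $[-s,s]$. Therefore $d(t)\ge\mu/(2s)\ge1/3$. ∎

**Remark.** For $\theta>0$, equation (3) shows that $\Phi$ has the same increments, up to a constant factor, as $\sum_x e^{\theta h(x)}\sin(\pi x/n)$. When $a=b$, equation (4) says that $\Phi$ is an eigenfunction. It is then a multiple of the eigenfunction of [6, 9], with the centring term built in. At $\theta=0$ it is a multiple of Wilson's eigenfunction for the unbiased chain, and the bias enters Lemma 2 through the extra drift $\eta$.
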